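\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathscr O}}
\newcommand{\D}{{\mathscr D}}
\newcommand{\Hc}{{\mathscr H}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\Hpp}{{\mathscr H}''_f}
\newcommand{\Ht}{\widetilde{\mathscr H}''_f}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\dd}{\partial}
\newcommand{\ddd}{{\rm d}}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rank}
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\bf #1}\par\nobreak\bigskip\noindent}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}}

\begin{document}
\begin{center}
Claude\\
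Autonomous unpublished manuscript
\end{center}
\centerline{\large Bernstein-Sato Polynomials of General Ordinary Multiple Points}
\bigskip\medskip
{\narrower\small\noindent
{\bf Abstract.} We study the higher dimensional form of Yano's problem on generic $b$-exponents for an ordinary $d$-fold point $f$ in $n\ges3$ variables. For all $n$ and $d$, we determine the $b$-exponents smaller than $1+n/d$ of a general $f$, with their multiplicities. This gives the length of the $\D$-module generated by $1/f$. If $n\les 4$ and $d$ is arbitrary, or if $d\ges n!$, we determine all the $b$-exponents and obtain a closed formula for the Bernstein-Sato polynomial. The point is to prove that certain matrices of coefficients of asymptotic expansions have maximal rank. Using the Ax-Schanuel theorem, we show that if such a matrix is not surjective, then its kernel has codimension at most one in an ideal. This forces the kernel to be as small as possible.\par}

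\sect{Introduction}
Let $f\in\OO:=\C\{x_1,\dots,x_n\}$ have an isolated singularity at $0$. Let $\Hpp$ be its Brieskorn lattice \cite{Br}, and $\Ht:=\sum_{i\ges0}(\dd_tt)^i\Hpp$ the saturation. The eigenvalues of $\dd_tt$ on $\Ht/t\Ht$, counted with multiplicities, are the {\it $b$-exponents} of $f$. By Malgrange \cite{Ma}, the minimal polynomial of $-\dd_tt$ on this space is $b_f(s)/(s+1)$, where $b_f(s)$ is the local Bernstein-Sato polynomial. Unlike the spectral numbers, the $b$-exponents jump in $\mu$-constant families. One would like to know them at least for the {\it general} member of such a family.

For irreducible plane curves, Yano \cite{Ya} conjectured a formula. It was proved by Cassou-Nogu\`es \cite{Ca} for one Puiseux pair and by Blanco \cite{Bl} in general; see also \cite{BGMM} for semi-weighted-homogeneous curves. In more variables there are algorithms \cite{BGMM}, and there are results for spectral numbers of multiplicity one \cite{Sa2}. For ordinary multiple points, however, the multiplicities are large, and one has to find the ranks of large matrices whose entries are algebraically dependent. We know of no formula in the literature even for surfaces. The same ranks govern the length of $\D f^{-\al}$, and the difficulty of computing them is pointed out in the introduction of \cite{Sa1}.

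Fix $n\ges3$ and $d\ges3$. Let $S=\bigoplus_jS_j$ be the polynomial ring in $x_1,\dots,x_n$, and $U\subset S_d$ the set of forms defining a smooth hypersurface in $\PP^{n-1}$. An {\it ordinary $d$-fold point} is a germ
$$f=f_0+f_1+f_2+\cdots\quad\hbox{with}\quad f_0\in U,\quad f_j\in S_{d+j}.$$
Its $(2d-1)$-jet is a point of
$$M:=U\times S_{d+1}\times\cdots\times S_{2d-1}.$$
An assertion holds for {\it general} $f$ if it holds whenever this jet belongs to a certain non-empty Zariski-open subset of $M$. Define integers $r_j$ by
$$\sum_jr_jz^j=(1+z+\cdots+z^{d-2})^n,$$
and set $\sigma:=n(d-2)$. For $k\ges0$, put
$$\al_k:=\frac{n+k}d,\qquad c_k:=\sum_{j\les k}r_j,\qquad h_k:=\sum_{j\equiv k\ {\rm mod}\ d}r_j.$$
Explicitly, $c_k=\binom{n+k}n$ for $k\les d-2$, $\,c_{d-1}=\binom{n+d-1}n-n$, and
$$h_k=\frac{(d-1)^n-(-1)^n}d+\begin{cases}(-1)^n&\hbox{if $d$ divides $n+k$},\\ 0&\hbox{otherwise.}\end{cases}\leqno(1)$$
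Let $\nu_k$ be the dimension of the $\al_k$-eigenspace of $\dd_tt$ on $\Ht$, and put $\nu_k:=0$ for $k<0$. Every $b$-exponent is one of the $\al_k$, and $\al_k$ has multiplicity $\nu_k-\nu_{k-d}$, see 1.3 below.

\hd{Theorem 1.} {\it For any $n,d\ges3$ and a general ordinary $d$-fold point $f$, we have
$$\nu_k=\min\{c_k,h_k\}\qquad(0\les k\les d-1).\leqno(2)$$
So these numbers are the multiplicities of the $b$-exponents smaller than $1+n/d$.}

\medskip
To reach the remaining exponents, we use the numerical condition
$$c_{d-1}\ges h_k\quad\hbox{for all }k.\leqno(3)$$

\hd{Theorem 2.} {\it Condition $(3)$ is satisfied if $n\les4$ or $d\ges n!$. Whenever it is satisfied, a general ordinary $d$-fold point has $\nu_k=h_k$ for all $k\ges d$. Its $b$-exponents are then
$$\aligned\al_k\quad&\hbox{with multiplicity}\quad\min\{c_k,h_k\},\\ \al_k+1\quad&\hbox{with multiplicity}\quad\max\{h_k-c_k,0\},\endaligned\qquad(0\les k\les d-1).$$}

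\hd{Corollary 1.} {\it Assume $(3)$, and let $e$ be the smallest integer $j\ges0$ with $\binom{n+j}n\ges h_j$. Then a general ordinary $d$-fold point satisfies}
$$b_f(s)=(s+1)\prod_{i=n}^{n+d+e-1}\Bigl(s+\frac id\Bigr).\leqno(4)$$

In particular, Yano's problem is solved for ordinary multiple points of surfaces and threefolds, of every multiplicity. If (3) fails, our results do not determine the $b$-exponents which are at least $1+n/d$.

The next consequence needs no restriction on $n$ and $d$. Let $\D$ be the ring of germs of differential operators at $0\in\C^n$. Bitoun and Schedler \cite{BS} conjectured a formula for the length of $\D f^{-1}$, which gives $2+\binom{d-1}{n-1}$ for an ordinary $d$-fold point. Musta\c t\u a and Olano \cite{MO} found a counterexample with $(n,d)=(3,4)$, and Saito \cite{Sa1} found one for each $d>n\ges3$. We obtain the general value.

\hd{Corollary 2.} {\it For any $n,d\ges3$ and a general ordinary $d$-fold point $f$, the length of $\D f^{-1}$ is}
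$$2+\min\Bigl\{\binom dn,\ \frac{(d-1)^n+(-1)^n(d-1)}d\Bigr\}.$$

Both theorems are deduced from the following estimate.

\hd{Proposition 1.} {\it Let $1\les p\les\min\{k,d-1\}$ and $k+d<\sigma$. Assume that $p=k$ or that $\dim S_p<r_d$. Then $\nu_k\ges\min\{c_p,h_k\}$ for general $f$.}

\medskip
The number $\nu_k$ is the rank of a linear map from $\OO$ to an eigenspace of the Milnor cohomology. We do not exhibit any $f$ for which this rank is maximal. We use instead that the map is {\it algebraic} in $f$, while the flat structure on its target is {\it transcendental}. Suppose that the map is not surjective. By the Ax-Schanuel theorem, the annihilator of its image is then nearly transversal to the flat sections. Now differentiating with respect to $f$ in a direction $\de$ amounts to multiplying the integrand by $\de$. So this transversality says that the kernel is nearly an {\it ideal}. A nonzero ideal meets the top degree, where the map is understood by Griffiths' theory, and this gives the result.

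We use the Ax-Schanuel theorem in the form due to Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}. The idea of deducing generic transversality from theorems of this type comes from work on Betti maps \cite{ACZ} and on typical Hodge loci \cite{ES}, \cite{KU}.

Section 1 expresses $\nu_k$ as a rank and computes the derivative of the corresponding map. Section 2 contains the transversality statement. The results above are proved in Section 3, which ends with examples.

\sect{1. Coefficients of asymptotic expansions}
In this section we define the maps whose ranks are the $\nu_k$, and differentiate them.

\hd{1.1. Jacobian rings.} For $f_0\in U$, let $J\subset S$ be the Jacobian ideal, and $R:=S/J$. The partial derivatives of $f_0$ form a regular sequence. Hence $\dim R_j=r_j=r_{\sigma-j}$, and $r_d=\dim S_d-n^2$. By Macaulay's theorem,
$$a\in R_i,\quad aR_j=0,\quad j\ges0,\quad i+j\les\sigma\quad\Longrightarrow\quad a=0.\leqno(1.1.1)$$
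We also have
$$r_{j-1}<r_j\qquad(1\les j\les\sigma/2).\leqno(1.1.2)$$
This is clear in two variables. In general $r_j-r_{j-1}=r'_j-r'_{j-d+1}$, where the prime refers to $n-1$ variables. The index $j$ lies in $[0,\sigma']$ and is strictly closer to $\sigma'/2$ than $j-d+1$ is, so (1.1.2) follows by induction.

Set $\ell:=x_1+\cdots+x_n$. For $f_0=\sum_ix_i^d$, the hard Lefschetz theorem for $(\PP^{d-2})^n$ shows, as in \cite{Sta}, that
$$\ell^{\,j-i}:R_i\to R_j\quad\hbox{is injective for}\quad i\les j,\quad i+j\les\sigma.\leqno(1.1.3)$$
Hence (1.1.3) holds on a non-empty Zariski-open subset of $U$.

The tangent space to the ${\rm GL}_n$-orbit of $f_0$ is $J_d$, of dimension $n^2$. So the orbits are closed in $U$, and they are the leaves of a foliation.

\hd{1.2. Cohomology bundles.} Let $F:=\{f_0=1\}\subset\C^n$. Let $H_k\subset H^{n-1}(F,\C)$ be the subspace on which the pull-back by $x\mapsto\zeta x$ acts as $\zeta^{n+k}$ for every $d$-th root of unity $\zeta$. It depends only on $k$ modulo $d$. As $f_0$ varies, these spaces form an algebraic vector bundle $\Hc_k$ on $U$, with the regular singular Gauss-Manin connection $\nabla$. We use the same notation for its pull-back to $M$.

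Put $\la:=\exp(2\pi i\al_k)$. If $\la=1$, then $H_k$ is a Tate twist of the primitive cohomology of $\{f_0=0\}\subset\PP^{n-1}$. Otherwise it is an eigenspace in the middle cohomology of the $d$-fold cyclic cover of $\PP^{n-1}$ branched along this hypersurface. In both cases the sum of the Galois conjugates of $\Hc_k$ underlies a polarizable integral variation of pure Hodge structure $\mathbb V$.

Let $A_k\subset H_k$ be the space of classes of the forms $\ph\,\ddd x/\ddd f_0$ with $\ph\in S_k$. By Griffiths \cite{Gr} and Steenbrink \cite{Ste}, the increasing sequence $(A_{k+jd})_j$ is the Hodge filtration of $H_k$ up to renumbering, and
$$R_k\buildrel\sim\over\longrightarrow A_k/A_{k-d},\qquad\ph\mapsto[\ph\,\ddd x/\ddd f_0].\leqno(1.2.1)$$
In particular $\dim H_k=h_k$, and $A_k=H_k$ if $k+d>\sigma$.

\hd{1.3. Coefficient maps.} Let $f$ be an ordinary $d$-fold point, and $\mm\subset\OO$ the maximal ideal. Set
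$$f^\ep(x):=\ep^{-d}f(\ep x)=f_0+\ep f_1+\ep^2f_2+\cdots.$$
For $\ph\in\OO$, expand
$$\frac{\ph(\ep x)\,\ddd x}{f^\ep(x)-1}=\sum_{k\ges0}\ep^k\omega_k(\ph).\leqno(1.3.1)$$
Each $\omega_k(\ph)$ is an algebraic $n$-form on $\C^n\setminus F$. Let $E_k(\ph)\in H^{n-1}(F,\C)$ be its Leray residue. Since $f^\ep(\zeta x)=f^{\zeta\ep}(x)$, we get a linear map
$$E_k:\OO\to H_k.$$
It vanishes on $\mm^{k+1}$, and $E_k(\ph)=[\ph\,\ddd x/\ddd f_0]$ for $\ph\in S_k$. For $0\les p\les k$, its restriction to $\mm^{k-p}$ depends only on $f_0,\dots,f_p$, and the dependence is algebraic.

Let $\ga$ be an $(n-1)$-cycle in $F$, and $\tau(\ga)\subset\C^n\setminus F$ its Leray tube. For small $\ep\ne0$, this is also a tube over a cycle $\ga_\ep$ in $\{f^\ep=1\}$. The cycle $\ep\ga_\ep$ lies in the Milnor fiber $\{f=t\}$, where $t:=\ep^d$. This gives an isomorphism from $H_{n-1}(F)$ to the homology of the Milnor fiber. Indeed, inside a fixed large ball of radius $C$, the manifold $\{f^\ep=1\}$ is a small deformation of $F$. Moreover $\{f=t\}$ is transversal to all small spheres of radius $u\ges C|\ep|$, because $f^u$ is close to $f_0$ and the levels of $f_0$ near zero are transversal to the unit sphere. By (1.3.1),
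$$\int_{\ep\ga_\ep}\frac{\ph\,\ddd x}{\ddd f}=\frac1{2\pi i}\int_{\ep\tau(\ga)}\frac{\ph\,\ddd x}{f-t}=\sum_{k\ges0}\langle\ga,E_k(\ph)\rangle\,t^{\al_k-1}.\leqno(1.3.2)$$
Thus $\sum_kt^{\al_k-1}E_k(\ph)$ is the asymptotic expansion of $[\ph\,\ddd x]\in\Hpp$ in the sense of \cite{AGV}, and $\dd_tt$ acts on its $k$-th term by the scalar $\al_k$. The saturation is the completed direct sum of its eigenspaces, and these consist of the terms of the expansions of elements of $\Hpp$; see \cite[(1.1.4)]{Sa1}, \cite[Proposition 1]{Sa2}. Therefore
$$\nu_k=\rk E_k.\leqno(1.3.3)$$
Multiplication by $t$ embeds the $\al_{k-d}$-eigenspace in the $\al_k$-eigenspace. So $\nu_{k-d}\les\nu_k$, and $\dd_tt$ is semisimple on $\Ht/t\Ht$, with the eigenvalue $\al_k$ of multiplicity $\nu_k-\nu_{k-d}$.

If $k\les d-1$, then $A_{k-d}=0$, so $E_k$ vanishes on $J_k+\mm^{k+1}$. This ideal has colength $c_k$, and hence
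$$\nu_k\les\min\{c_k,h_k\}\qquad(k\les d-1).\leqno(1.3.4)$$

\hd{1.4. Derivatives.} We regard the points of $M$ as polynomials, and identify the tangent space of $M$ with
$$T:=S_d\oplus\cdots\oplus S_{2d-1}=\mm^d/\mm^{2d}.$$
For fixed $\ph\in\OO$, the classes $E_k(\ph)$ form an algebraic section of $\Hc_k$ on $M$.

\hd{Lemma 1.4.} {\it For $\de\in T$ and $k\ges0$, we have} $\nabla_\de E_k(\ph)=-\al_kE_{k+d}(\de\ph)$.

\medskip\noindent{\it Proof.} Let $\Pi(\ph)$ be the middle term of (1.3.2). Its cycle of integration can be kept fixed when $f$ and $t$ move slightly. Differentiating under the integral sign gives $\dd_\de\Pi(\ph)=-\dd_t\Pi(\de\ph)$. Compare the coefficients of $t^{\al_k-1}$, using $\al_{k+d}-1=\al_k$.\qed

\sect{2. Transversality to the flat sections}
In this section we apply the Ax-Schanuel theorem to algebraic subbundles of the dual of $\Hc_k$. We assume throughout that
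$$k\ges1,\qquad k+d<\sigma.$$
By (1.1.2), this implies $h_k\ges r_k+r_{k+d}\ges2n\ges6$.

\hd{2.1. Monodromy groups.} Let $G\subset{\rm GL}(H_k)$ be the identity component of the Zariski closure of the monodromy group $\Gamma$ of $\Hc_k$ on $U$.

\hd{Lemma 2.1a.} {\it Let $X\to U$ be a morphism from a smooth connected variety. If the pull-back of $\Hc_k$ has finite monodromy, then the image of $X$ lies in one ${\rm GL}_n$-orbit.}

\medskip\noindent{\it Proof.} The Galois conjugates of $\Hc_k$ also have finite monodromy on $X$. So the local system of $\mathbb V$ becomes trivial on a finite \'etale cover, and its Hodge filtration is flat along $X$ by the theorem of the fixed part \cite{Sc}. Let $\de\in S_d$ be the image of a tangent vector of $X$. By Lemma 1.4 and (1.2.1), flatness of $A_k$ gives $\de R_k=0$ in $R_{k+d}$. Hence $\de\in J_d$ by (1.1.1). Thus $X$ is mapped to one leaf of the foliation by orbits.\qed

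\hd{Lemma 2.1b.} {\it The group $G$ is ${\rm SL}(H_k)$, ${\rm Sp}(H_k)$ or ${\rm SO}(H_k)$. In particular, it is almost simple, and every nonzero orbit in $H_k^*$ has dimension at least $h_k-1$.}

\medskip\noindent{\it Proof.} This is essentially due to Deligne and to Carlson and Toledo. We recall the argument. The discriminant in $S_d$ is irreducible, so $\pi_1(U)$ is generated by the conjugates of one meridian. If $\la=\pm1$, the meridian acts on $H_k$ as a Picard-Lefschetz transformation for a non-degenerate symmetric or alternating form. If $\la\ne\pm1$, it acts as a complex reflection of finite order greater than $2$ for a non-degenerate hermitian form, see \cite[\S6]{CT}.

The corresponding vanishing vectors span $H_k$. For $\la=1$, this is Lefschetz' theorem. For $\la\ne1$, their orthogonal complement is fixed by $\Gamma$. It is therefore zero, since the loop $e^{i\theta}f_0$ acts on $H_k$ by the scalar $\la^{\pm1}$.

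So $\Gamma$ is generated by the transformations attached to a single $\Gamma$-orbit of vectors which spans $H_k$. In the first case, such a group is finite or Zariski-dense in the orthogonal or symplectic group; see \cite[4.4]{De}, \cite[\S3]{CT}. In the second case, it is finite or has Zariski-dense image in the projective unitary group, see \cite[\S7]{CT}. Finiteness is excluded by Lemma 2.1a with $X=U$, since $R_d\ne0$. As $\det\Gamma$ is finite, the assertion follows. The last sentence of the lemma uses $h_k\ges6$.\qed

\hd{2.2. The Ax-Schanuel theorem.} We need the following case of \cite[Theorem A]{BCFN}.

\hd{Theorem 2.2.} {\it Let $P\to Y$ be an algebraic principal $G$-bundle with a flat connection whose Galois group is $G$, where $G$ is connected and semisimple. Let $Z$ be a connected complex submanifold of a horizontal leaf, and $V$ its Zariski closure in $P$. If
$$\dim V<\dim Z+\dim G,$$
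then the image of $Z$ lies in an irreducible subvariety $X\subset Y$ such that the Galois group of the connection on the smooth locus of $X$ is a proper subgroup of $G$.}

\medskip
For a regular singular connection, the Galois group is the Zariski closure of the monodromy group. The Zariski closure of a horizontal leaf in the frame bundle is a principal bundle under this group, see \cite[\S2.3]{BCFN}.

\hd{2.3. Algebraic subbundles.} Let $B\subset M$ be a non-empty Zariski-open subset, and $Q$ a finite dimensional vector space. Let
$$\Phi:B\times Q\to\Hc_k|_B$$
be an algebraic morphism of vector bundles of constant rank $\rho<h_k$. Let $K\subset\Hc_k^*|_B$ be the annihilator of its image. For $(f,\ga)\in K$, define a bilinear form
$$\be:T\times Q\to\C,\qquad\be(\de,\ph):=\langle\ga,\nabla_\de\Phi(\ph)\rangle.$$
Denote by $T_0\subset T$ and $I\subset Q$ its left and right kernels. We have
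$$\Ker\Phi_f\subset I.\leqno(2.3.1)$$
Indeed, extend $\ph\in\Ker\Phi_f$ to a local section $\widetilde\ph$ of the bundle $\Ker\Phi$. Differentiating $\Phi(\widetilde\ph)=0$ gives $\nabla_\de\Phi(\ph)=-\Phi_f(\dd_\de\widetilde\ph)$ at $f$, and this is annihilated by $\ga$.

\hd{Proposition 2.3.} {\it There is a point $(f,\ga)\in K$ at which one of the following holds:}
$$\hbox{(a)}\ \ \dim I/\Ker\Phi_f\les1,\qquad\qquad\hbox{(b)}\ \ T_0\subset J_d+\mm T.$$

\noindent{\it Proof.} The rank of $\be$ is maximal on a dense Zariski-open subset of $K$. Choose $(f,\ga)$ in this subset with $\ga\ne0$ and with $f$ Hodge generic for $\mathbb V$. This is possible, since the points which are not Hodge generic lie in a countable union of nowhere dense analytic subsets. By (2.3.1), we have $\dim I/\Ker\Phi_f=\rho-\rk\be$. We assume that $\rk\be\les\rho-2$, and prove (b).

Trivialize $\Hc_k^*$ near $f$ by flat sections. We get a holomorphic projection from a neighborhood of $(f,\ga)$ in $K$ to the fiber $H_k^*$ at $f$. The subbundle $K$ is defined by the equations $\langle\ga',\Phi_{f'}(\ph)\rangle=0$ for $\ph\in Q$. So the kernel of the differential of this projection is, at each point, the left kernel of $\be$. Hence the projection has constant rank near $(f,\ga)$. Its fiber over $\ga$ is identified with a germ of submanifold
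$$Z=\{f'\mid\ga\in K_{f'}\}\subset B,$$
whose tangent space at $f$ is $T_0$. In particular
$$\dim Z\ges\dim M-\rho+2.\leqno(2.3.2)$$

Take a connected finite \'etale cover $Y\to B$ on which the Zariski closure of the monodromy group is $G$, and lift $f$, $Z$, $K$ to $Y$. Consider the bundle on $Y$ of linear isomorphisms $g$ from the fixed space $H_k^*$ to the fibers of $\Hc_k^*$. Let $P$ be the Zariski closure of the horizontal leaf through the identity at $f$. It is a principal $G$-bundle with Galois group $G$. The horizontal lift of $Z$ is contained in the algebraic set
$$W:=\{g\in P\mid g(\ga)\in K\}.$$
The non-empty fibers of $W\to K$, $g\mapsto g(\ga)$, are cosets of the stabilizer of $\ga$ in $G$. By Lemma 2.1b and (2.3.2),
$$\dim W\les(\dim M+h_k-\rho)+(\dim G-h_k+1)<\dim Z+\dim G.$$
Theorem 2.2 now gives an irreducible subvariety $X\subset Y$ containing $Z$, such that the monodromy group of $\Hc_k$ on the smooth locus of $X$ is not Zariski-dense in $G$.

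Let $\widetilde X\to X$ be a resolution of singularities, with a base point over $f$. This point is Hodge generic on $\widetilde X$, because $f$ is Hodge generic on $Y$. By the theorem of Deligne and Andr\'e \cite{An}, the connected algebraic monodromy group of a polarizable integral variation on a smooth variety is a normal subgroup of the Mumford-Tate group at a Hodge generic point. We apply this to $\mathbb V$ on $\widetilde X$ and on $Y$. It follows that the connected algebraic monodromy group on $\widetilde X$ is normal in that on $Y$. Its image in ${\rm GL}(H_k)$ is thus a proper connected normal subgroup of $G$, and is trivial by Lemma 2.1b.

So $\Hc_k$ has finite monodromy on $\widetilde X$. By Lemma 2.1a, the image of $X$ in $U$ lies in the orbit of $f_0$. The same is true of the image of $Z$. Taking tangent spaces at $f$, we get (b).\qed

\sect{3. Proofs of the main results}
In this section we combine Lemma 1.4 with Proposition 2.3, and then give some examples.

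\hd{3.1. Proof of Proposition 1.} Set $Q:=\OO/\mm^{p+1}$ and $\psi:=\ell^{\,k-p}$. We view $S_p$ as the ideal $\mm^pQ$ of $Q$. Define
$$\Phi(\ph):=E_k(\psi\ph)\qquad(\ph\in Q).$$
Since $p\les d-1$, this map depends only on the image of $f$ in $M$. Let $B\subset M$ be the open subset where $\Phi$ has its maximal rank $\rho$ and where (1.1.3) holds. We have $\nu_k\ges\rho$ over $B$ by (1.3.3). So it is enough to prove that $\rho\ges c_p$ under the assumption $\rho<h_k$.

Take $(f,\ga)$ as in Proposition 2.3. By Lemma 1.4,
$$\be(\de,\ph)=-\al_k\langle\ga,E_{k+d}(\psi\de\ph)\rangle.$$
The right-hand side vanishes if $\de\in\mm^{2d}$, or if $\de\in\mm^d$ and $\ph\in\mm^{p+1}$. It follows that
$$\be(a\de,\ph)=\be(\de,a\ph)\qquad(a\in\OO).$$
Hence $I$ is an {\it ideal} of $Q$, the space $T_0$ is an $\OO$-submodule of $T$, and the $\OO$-modules $T/T_0$ and $Q/I$ are dual to each other.

We first exclude alternative (b). If it holds, then $T/(T_0+\ell T)$ surjects onto $R_d$. An endomorphism of a finite dimensional space and its transpose have cokernels of the same dimension. Applying this to multiplication by $\ell$ (compare \cite{Wa}), we get
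$$r_d\les\dim T/(T_0+\ell T)=\dim Q/(I+\ell Q).\leqno(3.1.1)$$
The last term is at most $\dim Q/\ell Q=\dim S_p$. This is a contradiction if $\dim S_p<r_d$. In the other case we have $p=k$, so $J_p\subset\Ker\Phi_f\subset I$. By (1.1.3), the last term of (3.1.1) is then at most
$$\sum_{j\les p}\dim(R/\ell R)_j=\sum_{j\les p}(r_j-r_{j-1})=r_p.$$
But $p<\min\{d,\sigma-d\}$, so $r_p<r_d$ by (1.1.2) and symmetry. This is again a contradiction. Consequently
$$\dim I/\Ker\Phi_f\les1.\leqno(3.1.2)$$

We next look at the top degree. For $\ph\in S_p$, the class $\Phi_f(\ph)$ lies in $A_k$, and its image in $R_k$ under (1.2.1) is $\ell^{\,k-p}\ph$. Since $p+k<\sigma$, it follows from (1.1.3) that
$$S_p\cap\Ker\Phi_f\subset J_p.\leqno(3.1.3)$$

Suppose that $I$ contains an element of order $i<p$, with initial form $a$. Since $I$ is an ideal and $\mm^{p+1}Q=0$, it contains $aS_{p-i}$. So it contains the $n$-dimensional space $bS_1$ for some nonzero $b\in S_{p-1}$. We claim that
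$$\dim(bS_1\cap J_p)\les1.$$
If $p\les d-2$, then $J_p=0$. If $p=d-1$, any two linearly independent elements of $J_p$ form a regular sequence, so they cannot have the non-constant common factor $b$. This proves the claim. By (3.1.3), the image of $bS_1$ in $I/\Ker\Phi_f$ then has dimension at least $n-1\ges2$, contrary to (3.1.2).

Thus $I\subset S_p$. By (2.3.1) and (3.1.3), we get $\Ker\Phi_f\subset J_p$, and so
$$\rho\ges\dim Q-\dim J_p=c_p.$$
Proposition 1 is proved.

\hd{3.2. Proof of Theorem 1.} We first show that, for general $f$,
$$\nu_k=h_k\qquad\hbox{if}\quad k\ges1,\quad k+d\ges\sigma.\leqno(3.2.1)$$
If $k+d>\sigma$, then already $E_k(S_k)=A_k=H_k$. If $k+d=\sigma$, then $H_k/A_k=R_\sigma$ has dimension one. For $\ph\in S_{k-1}$, the class $E_k(\ph)$ is linear in $f_1$ by (1.3.1). So Lemma 1.4 gives
$$E_k(\ph)=-\al_kE_{k+d}(f_1\ph).$$
Since $d+1\les\sigma$, a general $f_1$ is nonzero in $R$. By (1.1.1), we can then choose $\ph$ with $f_1\ph\ne0$ in $R_\sigma$. This proves (3.2.1).

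By (1.3.4), it remains to show $\nu_k\ges\min\{c_k,h_k\}$ for $k\les d-1$. For $k=0$, this follows from (1.2.1). For $k\ges1$, it follows from (3.2.1) if $k+d\ges\sigma$, and otherwise from Proposition 1 with $p=k$. Theorem 1 is proved.

\hd{3.3. Proof of Theorem 2.} Put $h:=\max_kh_k$. We first check condition (3), using (1). For $n=3$, we have $h=d^2-3d+3$, and even
$$c_{d-2}-h=\tfrac16(d-2)(d^2-4d+9)>0.\leqno(3.3.1)$$
For $n=4$, we have $h=d^3-4d^2+6d-3$, and
$$24(c_{d-1}-h)=d^2(d-9)^2+26d^2-138d-24.$$
This equals $120$, $240$, $336$ for $d=3,4,5$, and the sum of the last three terms is positive for $d\ges6$. If $d\ges n!$, then
$$c_{d-1}\ges d^n/n!-n\ges d^{n-1}-n\ges(d-1)^{n-1}+1\ges h.$$

Now assume (3). Since $\nu_k\les\nu_{k+d}\les h_k$, it is enough to prove $\nu_k=h_k$ for $d\les k\les2d-1$. By (3.2.1), we may assume $k+d<\sigma$. Then $2d<\sigma$.

If $n=3$, take $p=d-2$. We have $\dim S_p=r_p<r_d$ by (1.1.2), and $c_p>h$ by (3.3.1). So Proposition 1 gives $\nu_k=h_k$.

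If $n\ges4$, take $p=d-1$. By (3) and Proposition 1, it suffices to verify that $\dim S_{d-1}<r_d$, that is,
$$\binom{n+d-2}d>n^2.$$
The left-hand side increases with $d$. For $n=4,5,6$, the inequality $2d<\sigma$ forces $d\ges5,4,4$ respectively, and we have $21>16$, $35>25$, $70>36$. For $n\ges7$, we have $\binom{n+1}3>n^2$.

So $\nu_k=h_k$ for all $k\ges d$. The multiplicities $\nu_k-\nu_{k-d}$ are now given by Theorem~1. Theorem 2 is proved.

\hd{3.4. Proofs of Corollaries 1 and 2.} By Malgrange's theorem and the semisimplicity noted in 1.3, the polynomial $b_f(s)/(s+1)$ is the product of the $s+\al$ over the distinct $b$-exponents $\al$. By Theorem 2, these are the $\al_k$ for $0\les k\les d-1$, together with the $\al_{j+d}$ for which $c_j<h_j$. By (3), the last inequality is equivalent to $\binom{n+j}n<h_j$. The left-hand side increases by at least $n$ at each step, while the $h_j$ differ by at most one. So the inequality holds exactly for $j<e$. This gives Corollary 1.

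Since $n\ges3$ and the monodromy of $f$ is semisimple, \cite[Theorem 1]{Sa1} says that the length of $\D f^{-1}$ is $2+\nu_{d-n}$. If $d<n$, then $\nu_{d-n}=0=\binom dn$. Otherwise $c_{d-n}=\binom dn$, and Corollary 2 follows from Theorem 1 and (1).

\hd{3.5. Examples.} For a general ordinary $d$-fold point of a surface or a threefold, the roots of $b_f(s)/(s+1)$ are the numbers $-i/d$ with $n\les i\les i_{\max}$, where $i_{\max}=n+d+e-1$ is as follows:
$$\begin{array}{c|cccccccc}
d&3&4&5&6&7&8&9&10\\ \hline
n=3&6&8&10&11&13&15&17&18\\
n=4&7&10&12&14&16&18&20&22
\end{array}$$
For the homogeneous germ $f_0$, the corresponding bound is $n(d-1)$.

Let $n=3$ and $d=6$. The spectral numbers are $\frac36,\dots,\frac{15}6$, with multiplicities
$$1,\ 3,\ 6,\ 10,\ 15,\ 18,\ 19,\ 18,\ 15,\ 10,\ 6,\ 3,\ 1.$$
The general $b$-exponents are $\frac36,\dots,\frac{11}6$, with multiplicities
$$1,\ 4,\ 10,\ 20,\ 21,\ 21,\ 20,\ 17,\ 11.$$
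Both rows add up to the Milnor number $125$. Here $c_3=h_3=20$, so the absence of the root $-2$ amounts to the non-vanishing of a determinant of size $20$.

For $n=3$, Corollary 2 gives the lengths $3$, $6$, $12$ when $d=3,4,5$, and $2+(d-1)(d-2)$ when $d\ges6$.

\end{document}
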